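\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{A short proof of the bijection between\\ 3D permutations and triangle bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Schabanel's theorem that the $3$-permutations avoiding $(12,12)$ and $(312,231)$ are in bijection with triangle bases. The main step is an elementary fact about three linear orders, and no lozenge tilings are needed.
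\end{abstract}

\section{Introduction}

This paper gives an elementary proof of a bijection between a class of pattern avoiding $3$-permutations and triangle bases. The existence of such a bijection was conjectured by Bonichon and Morel \cite{BoMo22} and established by Schabanel \cite{Sch,SchFPSAC}.

A $3$-permutation is a pair of permutations of the same size, or equivalently a finite set carrying three linear orders. Pattern avoidance for these objects was studied in \cite{AsMa10,BoMo22}. A triangle basis is a set of $n$ cells from which a triangle of side $n$ can be filled by repeatedly completing triangles of side $2$. Such sets appear in Salo's work on totally extremally permutive (TEP) subshifts \cite{Sa22}. Their structure was described in \cite{SaSc23} and their asymptotic number was found in \cite{EST26}. The result we reprove is the following.

\begin{thm}[Schabanel]
\label{thm:main}
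For every $n\geqslant 1$, the $3$-permutations of size $n$ that avoid $(12,12)$ and $(312,231)$ are mapped bijectively onto the triangle bases of size $n$ by
\[
\Gamma(\sigma,\tau)=\Big\{\big(\#\{j>i \mid \sigma(j)<\sigma(i)\},\ \#\{j<i \mid \tau(j)>\tau(i)\}\big) \;\Big|\; 1\leqslant i\leqslant n\Big\}.
\]
\end{thm}

Schabanel has given two approaches. The proof in \cite{Sch} passes through lozenge tilings. It relies on the acyclic system theorem of Ardila and Ceballos \cite{AC13} and on the flip theorem of Yao and Yudin \cite{YY}. The extended abstract \cite{SchFPSAC}, which is the work closest to ours, instead decomposes both families into \emph{shifted sums}. The hard part is then to show that every $3$-permutation of the class has a \emph{cut}, that is, a decomposition as such a sum. This is done by deleting points and examining the cuts of what remains, a case study that \cite[Remark~6.8]{Sch} calls tedious.

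We follow the second approach and make its hard part short. The idea is to look for less than a cut. A cut involves all three orders, whereas a \emph{split} only asks that one of the three projections be a skew sum. A minimal split turns out to be a cut automatically (Lemma~\ref{lem:split}). An induction may therefore assume cuts while producing only splits, and its step reduces to one gluing operation with a single exception (Theorem~\ref{thm:cut}). These two arguments are our contribution. The map $\Gamma$, its symmetries, the shifted sums and the decomposition statements are Schabanel's. We prove everything that we use.

\paragraph{Structure of the paper}
Section~\ref{sec:defs} introduces the two families and Section~\ref{sec:gamma} rewrites $\Gamma$ in a symmetric form. Section~\ref{sec:sums} decomposes both families, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} together with the inverse map. Section~\ref{sec:discu} relates the main step to a theorem of Gallai.

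\section{Definitions and setting}
\label{sec:defs}

\subsection{3-Permutations as triples of orders}

We view a $3$-permutation as a finite nonempty set $V$ of \emph{points} with three linear orders $<_1,<_2,<_3$, up to isomorphism. The pair $(\sigma,\tau)$ corresponds to $\{1,\ldots,n\}$ ordered by the values of $i$, of $\sigma(i)$ and of $\tau(i)$. Indices of orders and of coordinates are read modulo $3$. A relation between sets, such as $A<_tB$, means that the relation holds for all $a\in A$ and $b\in B$.

An occurrence of $(12,12)$ is a pair of points on which the three orders agree. An occurrence of $(312,231)$ is a triple $(a,b,c)$ such that
\begin{equation}
\label{eq:pattern}
a<_1b<_1c,\qquad b<_2c<_2a,\qquad c<_3a<_3b.
\end{equation}
Let $\A$ be the class of $3$-permutations with no occurrence of either pattern, and let $\A_n$ consist of its members of size $n$. The class is stable under restriction to a nonempty subset. It is also stable under two symmetries which preserve both patterns: the \emph{rotation} replaces $(<_1,<_2,<_3)$ by $(<_2,<_3,<_1)$, and the \emph{mirror} replaces it by $(>_2,>_1,>_3)$.

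\subsection{Configurations and bases}

Let $\N=\{0,1,2,\ldots\}$, let $e_1,e_2,e_3$ be the unit vectors of $\N^3$, and put $|u|=u_1+u_2+u_3$. The triangle of size $n$ is the set of \emph{cells}
\[T_n=\{p\in\N^3 \mid |p|=n-1\}.\]
The cell $(x,y)$ of the square grid, as used in Theorem~\ref{thm:main}, is identified with $(x,\,n-1-x-y,\,y)$.

A \emph{small triangle} is a set $\{q+e_1,q+e_2,q+e_3\}$ with $q\in\N^3$ and $|q|=n-2$. A subset of $T_n$ is \emph{closed} if it contains every small triangle of which it contains two cells. The \emph{filling} of a set is its smallest closed superset.

\begin{defin}
A \emph{configuration} of size $n$ is a set of $n$ cells of $T_n$. It is a \emph{basis} if its filling is $T_n$. We write $\B_n$ for the set of bases of size $n$.
\end{defin}

\begin{rem}
This agrees with the definition through TEP subshifts, as shown in \cite{SaSc23}. There, cells are colored from a finite alphabet $\Sigma$ with $|\Sigma|\geqslant2$, and any colors on two cells of a small triangle have exactly one valid completion. A set $C\subseteq T_n$ is a basis if each of its colorings extends, by successive completions, to a valid coloring of $T_n$. This requires $C$ to fill $T_n$. In that case, restriction to $C$ is injective on valid colorings. There are $|\Sigma|^n$ of these, since one side of $T_n$ can be colored freely and determines the other rows in turn. So restriction is surjective exactly when $|C|=n$.
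\end{rem}

\section{The map \texorpdfstring{$\Gamma$}{Gamma}: from 3-permutations to sets of cells}
\label{sec:gamma}

For points $i$ and $j$ of a $3$-permutation $\pi$, write
\[ i\to_t j \quad\text{if}\quad i<_tj \ \text{ and }\ j<_{t+1}i. \]
Each relation $\to_t$ is transitive. The rotation permutes these relations cyclically, while the mirror fixes $\to_1$ and exchanges $\to_2$ with $\to_3$.

Suppose that $\pi$ has size $n$ and avoids $(12,12)$. For $i\neq j$, the three comparisons of $i$ with $j$ are not all alike, so $i\to_tj$ holds for exactly one $t$. Hence, setting $d_t(i)=\#\{j\mid i\to_tj\}$, the vector
\[p_\pi(i)=(d_1(i),d_2(i),d_3(i))\]
is a cell of $T_n$. The two inversion numbers in Theorem~\ref{thm:main} are $d_1(i)$ and $d_3(i)$, so
\[\Gamma(\pi)=\{p_\pi(i)\mid i\in V\}.\]

\section{Decomposition into shifted sums}
\label{sec:sums}

The sums below are those of \cite[Section~6]{Sch}, with the shifts indexed so that one formula covers the three directions.

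\subsection{Splits and cuts of 3-permutations}

\begin{defin}
A \emph{$t$-split} of a $3$-permutation is a partition $(A,B)$ of its points into two nonempty sets with $A\to_tB$. It is a \emph{$t$-cut} if, in addition, $B$ is an interval of $<_{t+2}$.

Let $\alpha$ and $\beta$ be $3$-permutations on disjoint sets $A$ and $B$, and let $0\leqslant h\leqslant|A|$. Their \emph{shifted sum} $\alpha\oplus_{t,h}\beta$ is the $3$-permutation on $A\cup B$ that restricts to $\alpha$ and $\beta$, has $(A,B)$ as a $t$-cut, and has exactly $h$ points of $A$ before $B$ in $<_{t+2}$.
\end{defin}

\begin{lemma}
\label{lem:split}
If $\pi\in\A$ has a $t$-split, then it has a $t$-cut.
\end{lemma}

\begin{proof}
By rotation, take $t=1$. Choose a $1$-split $(A,B)$ with $|B|$ minimal, and suppose that some $a\in A$ lies between two points of $B$ in $<_3$. Color the points of $B$ according to their side of $a$ in $<_3$. If $b<_1c$ are points of $B$ of different colors, then $b\to_1c$. Indeed, otherwise $b<_2c$, so $c<_3b$ because $\pi$ avoids $(12,12)$, and $(a,b,c)$ satisfies \eqref{eq:pattern}.

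Let $B_0$ be the longest monochromatic final segment of $(B,<_1)$, and let $b_0\in B$ be the point just before it. Each $b\in B\setminus B_0$ differs in color either from $B_0$ or from $b_0$. So either $b\to_1B_0$ directly, or $b\to_1b_0\to_1B_0$. Thus $(V\setminus B_0,B_0)$ is a $1$-split, contradicting minimality.
\end{proof}

\begin{thm}
\label{thm:cut}
A $3$-permutation of size $n\geqslant2$ belongs to $\A$ if and only if it is a shifted sum of two members of $\A$.
\end{thm}

\begin{proof}
Consider a sum of two members of $\A$, say with $1$-cut $(A,B)$. An occurrence of a forbidden pattern would have to meet both parts, which rules out $(12,12)$. In an occurrence of \eqref{eq:pattern}, the first order gives $a\in A$ and $c\in B$, and the second then gives $b\in B$. The third contradicts the fact that $B$ is an interval.

Conversely, we show by induction on $n$ that every $\pi\in\A_n$ has a cut. By Lemma~\ref{lem:split}, it is enough to find a split. This is immediate for $n=2$, so let $n\geqslant3$.

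\smallskip
\emph{Deleting a point.} Choose any point $v$ and a cut $(A,B)$ of $V\setminus\{v\}$. By rotation, assume it is a $1$-cut. If $A\to_1v$ or $v\to_1B$, then $\pi$ has a split, so suppose that neither holds. Some $w\in B$ then satisfies $w<_1v$ or $v<_2w$. The mirror preserves $1$-cuts and exchanges these two conditions, so we may assume $w<_1v$. This gives $A<_1v$. Since $A\to_1v$ fails, some point of $A$ precedes $v$ in $<_2$, and hence $B<_2v$. As $\pi$ avoids $(12,12)$, we get $v<_3w$. Moreover,
\begin{equation}
\label{eq:key}
a<_2v\iff v<_3a\qquad\text{for every $a\in A$ with $a<_3w$.}
\end{equation}
Indeed, if the forward implication failed, then $(a,v)$ would be an occurrence of $(12,12)$. If the backward one failed, then $(a,w,v)$ would satisfy \eqref{eq:pattern}.

\smallskip
\emph{Gluing $B$ to $v$.} By induction, $A\cup\{v\}$ has a $t$-cut $(A',B')$. Since $v$ is its last point in $<_1$, we have $v\in B'$ if $t=1$, and $v\in A'$ if $t=3$. If $t=2$, we may also assume $v\in A'$. Otherwise the interval $B'$ is a final segment of $<_1$, so $(B',A')$ is a $3$-split, and Lemma~\ref{lem:split} lets us take $t=3$ instead.

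Add $B$ to the part containing $v$. The other part is a subset of $A$, so in $<_3$ each of its points lies before all of $B$ or after all of $B$.
\begin{itemize}
\itemsep=0pt
\item If $t=1$, we obtain a split of $\pi$, since $A'\to_1B$.
\item If $t=2$, we obtain a split, since $B<_2B'$, and $B'<_3v<_3w$ gives $B'<_3B$.
\item If $t=3$, then $B'<_1B$, so we obtain a split unless some $b\in B'$ satisfies $b<_3B$.
\end{itemize}

\emph{The exception.} In that last situation $A'<_3b<_3B$, and \eqref{eq:key} gives $b<_2v$. As $B'$ is an interval of $(A\cup\{v\},<_2)$ not containing $v$, it follows that $B'<_2v$. So every $j\in B\cup B'$ satisfies both $j<_2v$ and $v<_3j$, while \eqref{eq:key} applies to every point of $A'\setminus\{v\}$. Therefore the sets $\{j\mid j<_2v\}$ and $\{j\mid v<_3j\}$ are equal. This set contains $B$ but not $v$, and together with its complement it forms a $2$-split of $\pi$.
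\end{proof}

\subsection{Shifted sums of bases}

\begin{defin}
Let $P$ and $Q$ be configurations of sizes $m,k\geqslant1$, and let $0\leqslant h\leqslant m$. Their \emph{shifted sum} is
\[P\oplus_{t,h}Q=\big(P+ke_t\big)\cup\big(Q+he_{t+1}+(m-h)e_{t+2}\big).\]
The $t$-th coordinate is at least $k$ on the first part and less than $k$ on the second, so this is a configuration of size $m+k$.
\end{defin}

The next statement is \cite[Proposition~6.2]{Sch}. Its proof is the triangle merging argument of Salo and Schabanel \cite{SaSc23}, written in coordinates.

\begin{prop}
\label{prop:bases}
The bases of size $n\geqslant2$ are exactly the shifted sums of two bases whose sizes add up to $n$.
\end{prop}

\begin{proof}
Let $P$ and $Q$ be bases of sizes $m$ and $k$, and call $\{p\in T_n\mid p_t=r\}$ row $r$. The filling of $P\oplus_{t,h}Q$ contains $T_m+ke_t$, which is the union of the rows $r\geqslant k$. It also contains a translate of $T_k$ that meets every row $r<k$. Two neighboring cells of row $r$ form a small triangle with a cell of row $r+1$. So once row $r+1$ is full, a single cell of row $r$ fills that row. The rows $k-1,\ldots,0$ thus fill in turn, and the sum is a basis.

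Conversely, let $C\in\B_n$. Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. For $u\in\N^3$ with $|u|<n$, the set $\Delta(u)=\{p\in T_n\mid p\geqslant u\}$ is a triangle of size $s(u)=n-|u|$. Start with the list of the $n$ one-cell triangles $\Delta(p)$, $p\in C$. As long as two entries $\Delta(u),\Delta(u')$ satisfy $|u\vee u'|\leqslant n$, replace them by $\Delta(u\wedge u')$, which contains both. The total size never increases, because
\begin{equation}
\label{eq:size}
s(u\wedge u')=s(u)+s(u')-\big(n-|u\vee u'|\big).
\end{equation}

When the process stops, suppose that entries $\Delta(u)$ and $\Delta(u')$ contain cells $q+e_i$ and $q+e_j$ respectively, with $i\ne j$. Then $u\vee u'\leqslant q+e_i+e_j$, so $|u\vee u'|\leqslant n$ and they are the same entry. This forces $u\leqslant q$, so the entry contains the whole small triangle. The union of the entries is therefore closed, and it equals $T_n$ because it contains $C$. As any two cells are linked by a chain of small triangles, only one entry remains. The total size is then still $n$, so by \eqref{eq:size} every merge had $|u\vee u'|=n$.

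Attach to each entry the cells of $C$ from which it was built. We claim that if $D$ is attached to $\Delta(u)$, then $D-u$ is a basis of size $s(u)$. This holds at the start. Consider a merge of $\Delta(u)$ and $\Delta(u')$, with attached sets $D$ and $D'$, and put $z=u\wedge u'$, $m=s(u)$ and $k=s(u')$. From $|u\vee u'|=n$ we get $|u-z|=k$ and $|u'-z|=m$. These two nonzero vectors of $\N^3$ have disjoint supports, so one of them has a single nonzero coordinate. After exchanging the two entries if necessary, $u-z=ke_t$ and $u'-z=he_{t+1}+(m-h)e_{t+2}$ for some $t$ and $h$. Hence
\[(D\cup D')-z=(D-u)\oplus_{t,h}(D'-u'),\]
which is a basis by the first paragraph. This proves the claim, and the last merge expresses $C$ as a shifted sum of two bases.
\end{proof}

\section{The map \texorpdfstring{$\Gamma$}{Gamma} is a bijection}
\label{sec:proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma} matches the two decompositions}

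The following lemma corresponds to \cite[Lemma~6.5]{Sch}. We prove it by counting.

\begin{lemma}
\label{lem:transfer}
Let $P$ and $Q$ be configurations of sizes $m$ and $k$, and let $\pi$ be a $3$-permutation of size $m+k$ avoiding $(12,12)$. Then $\Gamma(\pi)=P\oplus_{t,h}Q$ if and only if $\pi=\alpha\oplus_{t,h}\beta$ for some $\alpha$ and $\beta$ of sizes $m$ and $k$ with $\Gamma(\alpha)=P$ and $\Gamma(\beta)=Q$.
\end{lemma}

\begin{proof}
By rotation, take $t=1$. Suppose that $\pi=\alpha\oplus_{1,h}\beta$, with parts $A$ and $B$ of sizes $m$ and $k$. Then $A\to_1B$. Each $b\in B$ satisfies $b\to_2a$ for the $h$ points $a\in A$ before $B$ in $<_3$, and $b\to_3a$ for the other $m-h$. So for $a\in A$ and $b\in B$,
\begin{equation}
\label{eq:shift}
p_\pi(a)=p_\alpha(a)+(k,0,0),\qquad p_\pi(b)=p_\beta(b)+(0,h,m-h).
\end{equation}
This proves the ``if'' part.

Now suppose that $\Gamma(\pi)=P\oplus_{1,h}Q$. This set has $m+k$ cells, so $p_\pi$ is injective, and the two parts of the sum have preimages $A$ and $B$ of sizes $m$ and $k$. We have $d_1\geqslant k$ on $A$, while $d_2\geqslant h$ and $d_3\geqslant m-h$ on $B$.

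Starting from any $a\in A$, follow arrows $\to_1$ inside $A$ for as long as possible, ending at $a'$. There are at least $k$ points $j$ with $a'\to_1j$, and all of them lie in $B$. Hence $a'\to_1B$, and $a\to_1B$ by transitivity. Thus $(A,B)$ is a $1$-split.

Let $b$ and $b'$ be the first and last points of $B$ in $<_3$. Since $b\to_2j$ implies $j<_3b$, at least $h$ points of $A$ precede $B$ in $<_3$. Since $b'\to_3j$ implies $b'<_3j$, at least $m-h$ points of $A$ follow $B$. This accounts for all of $A$, so $\pi=\alpha\oplus_{1,h}\beta$, where $\alpha$ and $\beta$ are the restrictions to $A$ and $B$. Finally, \eqref{eq:shift} gives $\Gamma(\alpha)=P$ and $\Gamma(\beta)=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=1$ being trivial. Let $n\geqslant2$.

By Theorem~\ref{thm:cut}, any $\pi\in\A_n$ can be written as $\alpha\oplus_{t,h}\beta$ with $\alpha,\beta\in\A$. By induction, $\Gamma(\alpha)$ and $\Gamma(\beta)$ are bases. Lemma~\ref{lem:transfer} gives $\Gamma(\pi)=\Gamma(\alpha)\oplus_{t,h}\Gamma(\beta)$, which is a basis by Proposition~\ref{prop:bases}.

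Now let $C\in\B_n$. By Proposition~\ref{prop:bases}, we can fix a decomposition $C=P\oplus_{t,h}Q$ into bases. By induction, $P$ and $Q$ have unique preimages $\alpha$ and $\beta$ in $\A$. The sum $\alpha\oplus_{t,h}\beta$ lies in $\A_n$ by Theorem~\ref{thm:cut}. By Lemma~\ref{lem:transfer} it is a preimage of $C$, and it is the only one in $\A_n$, since $\A$ is stable under restriction.
\end{proof}

\subsection{The inverse map: from bases to 3-permutations}

The proof also computes $\Psi=\Gamma^{-1}$. The basis $\{0\}$ of size $1$ is sent to $(1,1)$, and
\[\Psi(P\oplus_{t,h}Q)=\Psi(P)\oplus_{t,h}\Psi(Q).\]
To evaluate $\Psi$ on a basis, run the merging process of Proposition~\ref{prop:bases} and perform the same sums on $3$-permutations. The preimage is unique, so the result does not depend on the order of the merges. For the same reason, $\Psi$ coincides with the map built from lozenge tilings in \cite{Sch}.

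\begin{example}
The midpoints of the sides of $T_3$ form the basis
\[\{(1,1,0),(1,0,1),(0,1,1)\}=\big(\{0\}\oplus_{2,1}\{0\}\big)\oplus_{1,1}\{0\}.\]
Its image under $\Psi$ is $(12,21)\oplus_{1,1}(1,1)=(231,312)$. In contrast, $\Gamma$ sends the forbidden pattern $(312,231)$ to the three corners of $T_3$, which form a closed set.
\end{example}

\section{Discussion}
\label{sec:discu}

In a $3$-permutation avoiding $(12,12)$, give a pair of points the color $t$ when $<_t$ and $<_{t+1}$ agree on it. This colors the edges of a complete graph with three colors, and a $t$-split disconnects the graph of color $t$. The triangles carrying all three colors are the occurrences of $(312,231)$ and of $(231,312)$. A theorem of Gallai \cite{Ga67} says that in any $3$-coloring of the edges of a complete graph on at least two vertices with no such triangle, some color spans a disconnected graph. Theorem~\ref{thm:cut} shows that, for colorings arising from three orders, it suffices to forbid one of the two kinds of triangle. Our argument opens in the same way as the proof of Gallai's theorem by Gy\'arf\'as and Simonyi \cite{GS04}, by deleting a vertex and asking how it reconnects the disconnected color.

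\end{document}
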